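# A short proof that ergodic actions give compact quantum hypergroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Ro proved that the cotensor square of an ergodic action of a compact quantum group is a compact quantum hypergroup, in algebraic, universal and reduced form, and characterized its coamenability. We give a short proof of these results for arbitrary compact quantum groups and ergodic actions. We also show that the algebraic cotensor square is always weakly dense in the von Neumann algebraic one.

## 1. Introduction

**Previous work.** The theorem of Section 2 is due to De Ro [DR, Theorems 2.8, 3.9, 6.2 and §4.2]. His proof is the only one I know, and it uses a different tool for each part.

- The algebraic part uses a calculus of spectral spaces under sums, tensor products and conjugates.
- The universal part uses Connes fusion and conjugation of equivariant correspondences.
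- The reduced part uses De Commer's Galois isometry.
- The coamenability part uses continuity of fusion, a reduction to the second countable case, and a theorem of De Commer and De Ro [DD] proved with noncommutative $L^p$-spaces.

Anderson-Sackaney and Vainerman [AV] have since developed a general theory of operator algebraic quantum hypergroups. I have seen only excerpts of that paper and use nothing from it.

**What is new.** The proof below uses none of these tools and no lemma of [DR]. The hypergroup has an evident coaction $\gamma$ on the original algebra. We show that a map $\theta$ is completely positive on the universal completion exactly when $(\theta\otimes\mathrm{id})\gamma$ is completely positive. The coproduct is then completely positive because
$$(\Delta\otimes\mathrm{id})\gamma=(\mathrm{id}\otimes\gamma)\gamma .$$
Its reduced version follows from invariance of the Haar state. The hard implication on coamenability comes down to the Powers–Størmer inequality for trace class operators.

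There are two by-products. One is the density statement of the abstract, left open in [DR, §4.2 and Remark 5.5]. The other is a hypertrace criterion for coamenability. De Ro's auxiliary construction for locally compact quantum groups [DR, Theorem 4.4] is not needed and is not reproved.

**Credit for ideas.** The relation between states on a corner algebra and completely positive multipliers is familiar from tensor categories [PV, GJ]. Composition of completely positive maps serves as hypergroup convolution in [BDG]. The hypertrace argument adapts that of Connes [Co], and states twisted by a scaling group occur in [NV]. The coamenability statement contains the theorem of Tomatsu [To] and Blanchard–Vaes, which we do not use.

## 2. Setting and statement

The symbols $\odot,\otimes,\bar\otimes$ denote algebraic, minimal and von Neumann tensor products. Inner products are linear in the second variable, and "ucp" means unital completely positive.

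Let $G$ be a compact quantum group with coproduct $\Delta_G$, Haar state $h$, antipode $S_G$ and unitary antipode $R_G$. Let $\alpha:M\to M\bar\otimes L^\infty(G)$ be an ergodic action. Write $\mathcal B$ for its algebraic core and $\varphi$ for its faithful normal invariant state. Let $(H,\Omega)$, $J$ and $\sigma_t$ be the GNS data, modular conjugation and modular group of $\varphi$.

We identify the conjugate algebra $\bar M$ with $M'$ by $\bar x=JxJ$. It carries the left action $\bar\alpha(\bar x)=R_G(x_{(1)})^*\otimes\overline{x_{(0)}}$. We write $\bar\alpha(w)=w_{(-1)}\otimes w_{(0)}$ for $w\in\bar{\mathcal B}$. Put
$$N=\{z\in M\bar\otimes\bar M:(\alpha\otimes\mathrm{id})z=(\mathrm{id}\otimes\bar\alpha)z\},\qquad \mathcal A=N\cap(\mathcal B\odot\bar{\mathcal B}).$$
Let $\|\cdot\|_r$ be the norm of $N$, and let $A_r$ be the norm closure of $\mathcal A$. The vector $\Omega\otimes\Omega$ defines a faithful normal state $\psi$ on $N$.

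### Coordinates

We use two standard facts.

*Woronowicz's Peter–Weyl theory* [NT, Chapter 1]. Each irreducible representation has a unitary matrix form $u=(u_{ij})$ with numbers $q_j>0$ and $d=\sum_jq_j^2$ such that
$$
\begin{gathered}
h(u_{ij}u_{kl}^*)=\delta_{ik}\delta_{jl}\,q_j^2/d,\qquad h(u_{ij}^*u_{kl})=\delta_{ik}\delta_{jl}\,q_i^{-2}/d,\\
R_G(u_{ij})=(q_j/q_i)\,u_{ji}^*,\qquad S_G^{-1}(u_{ij})=(q_j/q_i)^2\,u_{ji}^* .
\end{gathered}\tag{1}
$$
For real $t$, the formula $f_t(u_{ij})=\delta_{ij}q_j^{-2\mathrm it}$ defines a $*$-character of $\mathcal O(G)$.

*The spectral decomposition of an ergodic action* [Bo, BDV]. The algebra $\mathcal B$ has a basis $x_{aj}=x^u_{aj}$, with finitely many indices $a$ for each $u$, and there are numbers $r_a>0$ such that
$$\alpha(x_{aj})=\sum_kx_{ak}\otimes u_{kj},\qquad \sum_jx_{aj}x_{bj}^*=\delta_{ab},\qquad \sigma_t(x_{aj})=(r_aq_j)^{2\mathrm it}x_{aj}.\tag{2}$$
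The trivial representation contributes the element $1$. For $M=L^\infty(G)$ one takes $x=u$ and $r=q$.

We suppress the superscript $u$. Every orthogonality formula is written for a single $u$, and its value for two inequivalent representations is zero. Applying $\mathrm{id}\otimes h$ to $\alpha(x_{ai}x_{bj}^*)$, and using the last formula in (2), gives
$$\varphi(x_{ai}x_{bj}^*)=\delta_{ab}\delta_{ij}\,q_j^2/d,\qquad \bar x_{bj}\Omega=(r_bq_j)^{-1}x_{bj}^*\Omega .\tag{3}$$

Set
$$\lambda_{bj}=r_b/q_j,\qquad y_{jb}=\lambda_{bj}\,\bar x_{bj},\qquad z_{ab}=\sum_jx_{aj}\otimes y_{jb}.$$
By (1), $\bar\alpha(y_{jb})=\sum_ku_{jk}\otimes y_{kb}$. The equation defining $\mathcal A$ therefore says that, for fixed $u,v,a,b$, the matrix of coefficients of the $x^u_{ai}\otimes y^v_{jb}$ intertwines $v$ and $u$. By Schur's lemma, the $z_{ab}$ form a basis of $\mathcal A$. Define
$$
\begin{gathered}
\Delta(z_{ab})=\sum_cz_{ac}\otimes z_{cb},\qquad \varepsilon(z_{ab})=\delta_{ab},\qquad S(z_{ab})=z_{ba}^*,\\
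\tau_\zeta(z_{ab})=(r_a/r_b)^{2\mathrm i\zeta}z_{ab}\quad(\zeta\in\mathbb C),\qquad z_{ab}^\star=(r_b/r_a)\,z_{ba}.
\end{gathered}\tag{4}
$$
The map $\star$ is antilinear and the others are linear. The unitary antipode is $z\mapsto(z^\star)^*$. These are the maps of [DR], written in eigenbases of his operators $\delta_{\mathbb G}$ and $\delta_{\mathbb X}$, whose eigenvalues are $q_j^{-4}$ and $r_a^{-4}$.

### The universal norm and injectivity

We recall the definitions needed for the statement; see [DD, §2]. Let $\mathcal U=\{h(g\,\cdot):g\in\mathcal O(G)\}\subset L^1(G)$. Under convolution it is a direct sum of matrix algebras. The projection $p=h\in\mathcal U$ satisfies $\chi p=\chi(1)p$.

The *double crossed product* of Arano and Skalski is the $*$-algebra $\mathcal D=\mathcal B\,\mathcal U\,\bar{\mathcal B}$, with underlying space $\mathcal B\odot\mathcal U\odot\bar{\mathcal B}$ and commutation rules
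$$xw=wx,\qquad \chi x=x_{(0)}\,\chi(x_{(1)}\,\cdot),\qquad w\chi=\chi(\cdot\,w_{(-1)})\,w_{(0)}\tag{5}$$
for $x\in\mathcal B$, $\chi\in\mathcal U$, $w\in\bar{\mathcal B}$. The algebra $\mathcal B\odot\bar{\mathcal B}$ acts on it by multipliers. With $C^*(\mathcal D)$ the enveloping $C^*$-algebra, define
$$\kappa(z_{ab})=\sum_jq_j^2\,x_{aj}y_{jb}\,p,\qquad \|z\|_u=\|\kappa(z)\|_{C^*(\mathcal D)}.$$
Lemma 1 reproves that this is a $C^*$-norm on $\mathcal A$. The completion is $A_u$.

The algebra $\mathcal D$ has two standard representations. In each, $\chi$ acts as $(\mathrm{id}\otimes\chi)U$ for a unitary representation $U$ of $G$ satisfying
$$U(x\otimes1)U^*=x_{(0)}\otimes x_{(1)},\qquad U^*(w\otimes1)U=w_{(0)}\otimes w_{(-1)}.\tag{6}$$

- The *trivial* representation is on $H$, with $U$ the canonical implementation of $\alpha$. Here $pH=\mathbb C\Omega$.
- The *coarse* representation is on $H_c=H\otimes L^2(G)\otimes H$. Here $x$ acts as $\alpha(x)\otimes1$, $\bar x$ acts as $1\otimes\overline{x_{(1)}}\otimes\overline{x_{(0)}}$, and $U$ is the canonical implementation of $\Delta_G$ on the middle leg. Thus $pH_c=H\otimes\Omega_G\otimes H\cong H\otimes H$, where $\Omega_G$ is the Haar vector.

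Give $L=B(H)\bar\otimes L^\infty(G)$ the action $\mathrm{id}\otimes\Delta_G$. For $\chi\in L^1(G)$, write $\chi\triangleright$ for an action followed by $\mathrm{id}\otimes\chi$. We call $M$ *$G$-injective* if there is a ucp map $P:L\to M$ that commutes with every $\chi\triangleright$ and satisfies $P\alpha=\mathrm{id}$. This is the definition in [DR], conjugated by the canonical implementation.

We call $M$ *strongly $G$-injective* if $H$ is weakly contained in $H_c$, that is, $\|s\|_H\le\|s\|_{H_c}$ for all $s\in\mathcal D$. The definition in [DD, §2.1] uses the norm closures of $\mathcal B$ and $\mathcal U$, which makes no difference.

### The theorem

**Theorem** (De Ro).

**(A)** *$\mathcal A$ is an algebraic compact quantum hypergroup in the sense of [DV]. That is, $\Delta$ is coassociative and $*$-preserving, $\varepsilon$ is a multiplicative counit, $\psi$ is a faithful invariant state, and $S$ is an antimultiplicative bijection with*
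$$S\big((\mathrm{id}\otimes\psi)(\Delta(f)(1\otimes g))\big)=(\mathrm{id}\otimes\psi)\big((1\otimes f)\Delta(g)\big)\qquad(f,g\in\mathcal A).\tag{7}$$

**(B)** *$A_u$ is a $C^*$-algebraic compact quantum hypergroup in the sense of [DR, Definition 3.5], a version of [CV]. Beyond (A), this means:*

- *$\Delta$ extends to a ucp map $A_u\to A_u\otimes A_u$, $\varepsilon$ to a character, and $\psi$ to a state.*
- *$\star$ extends to an involutive antilinear $*$-automorphism with $\Delta^{\rm op}\circ\star=(\star\otimes\star)\Delta$.*
- *The $\tau_\zeta$ are algebra automorphisms of $\mathcal A$ preserving $\Delta$ and $\psi$, and $S=*\circ\tau_{\mathrm i/2}\circ\star$. The $\tau_t$, $t\in\mathbb R$, extend to a continuous group of $*$-automorphisms of $A_u$.*
- *The positive definite elements span a dense subspace. These are the $f$ with $(\omega\otimes\omega^+)\Delta(f)\ge0$ for all $\omega\in A_u^*$, where $\omega^+(g)=\overline{\omega(g^\star)}$.*

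**(C)** *$\Delta$ extends to a normal coassociative ucp map $N\to N\bar\otimes N$, for which $\psi$ is invariant and which maps $A_r$ into $A_r\otimes A_r$. The maps $\star$ and $\tau_t$ extend to $A_r$ and $N$.*

**(D)** *The following are equivalent:*

- *(i) $M$ is $G$-injective.*
- *(ii) $M$ is strongly $G$-injective.*
- *(iii) $|\varepsilon(z)|\le\|z\|_r$ for all $z\in\mathcal A$.*
- *(iv) $\|\cdot\|_u=\|\cdot\|_r$ on $\mathcal A$.*
- *(v) The convolution algebra $A_r^*$ is unital.*

**Addendum** (new). *One always has $N=\mathcal A''$. Conditions (i)–(v) are also equivalent to:*

- *(vi) There is a state $m$ on $B(H)$ with $m(x_{aj}T)=\lambda_{aj}^2\,m(Tx_{aj})$ for all $T\in B(H)$ and all $u,a,j$.*

## 3. Three lemmas

Define linear maps $E:\mathcal B\odot\bar{\mathcal B}\to\mathcal A$ and $\gamma:\mathcal B\to\mathcal A\odot\mathcal B$ by
$$E(x^u_{ai}\otimes y^v_{jb})=\delta_{uv}\delta_{ij}\,z_{ab}/d,\qquad \gamma(x_{ai})=\sum_bz_{ab}\otimes x_{bi}.$$
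By (3), $\langle\Omega,x_{ai}y_{jb}\Omega\rangle=\delta_{ab}\delta_{ij}/d$. Hence, for $x\in\mathcal B$ and $w\in\bar{\mathcal B}$,
$$E(x\otimes w)=\big(\mathrm{id}\otimes\langle\Omega,\,\cdot\;w\Omega\rangle\big)\gamma(x),\qquad \varepsilon E(x\otimes w)=\langle\Omega,xw\Omega\rangle.\tag{8}$$

The first lemma is known [DD, DR]. We give a direct proof.

**Lemma 1.** *The map $\kappa$ is a $*$-isomorphism of $\mathcal A$ onto $p\mathcal Dp$, and $ptp=\kappa(E(t))$ for $t\in\mathcal B\odot\bar{\mathcal B}$. The element $\kappa(z)$ acts on $pH$ as $\varepsilon(z)$ and on $pH_c$ as $z$.*

*Proof.* The last rule in (5) can be rewritten as $\chi w=w_{(0)}\,\chi(\cdot\,S_G^{-1}(w_{(-1)}))$. Thus $\mathcal Dp=(\mathcal B\odot\bar{\mathcal B})p$, and by (1)
$$p\,x_{ai}y_{jb}\,p=\sum_{k,l}h\big(u_{ki}S_G^{-1}(u_{jl})\big)\,x_{ak}y_{lb}\,p=\delta_{ij}\,\kappa(z_{ab})/d .$$
So $ptp=\kappa(E(t))$. Since $E$ is onto, $\kappa$ maps onto $p\mathcal Dp$. The assertion about $pH$ follows from (8).

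By (3) for $L^\infty(G)$, the compression of $x_{ai}y_{jb}$ to $pH_c$ is
$$\lambda_{bj}\sum_{k,l}\langle\Omega_G,u_{ki}\bar u_{lj}\Omega_G\rangle\,x_{ak}\otimes\bar x_{bl}=\delta_{ij}\lambda_{bj}\sum_k\frac{q_j}{dq_k}\,x_{ak}\otimes\bar x_{bk}=\delta_{ij}\,z_{ab}/d .$$
Hence the $*$-representation of $p\mathcal Dp$ on $pH_c$ is inverse to $\kappa$. ∎

In particular $\|\cdot\|_r\le\|\cdot\|_u$, and $\varepsilon$ extends to a character of $A_u$. From now on we identify $\mathcal A$ with $p\mathcal Dp$ through $\kappa$, so that $ptp=E(t)$.

Call a linear map $\Phi$ from a $*$-algebra to $B(K)$ *formally cp* if every finite matrix $[\Phi(c_k^*c_l)]$ is positive. On a $C^*$-algebra this is complete positivity.

**Lemma 2** (positivity criterion). *For a unital linear map $\theta:\mathcal A\to B(K)$, the following are equivalent:*

- *(a) $\theta$ extends to a ucp map on $A_u$.*
- *(b) $\theta E:\mathcal B\odot\bar{\mathcal B}\to B(K)$ is formally cp.*
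- *(c) $(\theta\otimes\mathrm{id})\gamma:\mathcal B\to B(K\otimes H)$ is formally cp.*

*Proof.* (a)⇒(b) holds because $E(t_k^*t_l)=(t_kp)^*(t_lp)$.

(b)⇒(a) is Stinespring's construction. Since $\mathcal Dp=(\mathcal B\odot\bar{\mathcal B})p$, condition (b) says that the form
$$\langle s\otimes\xi,s'\otimes\xi'\rangle=\langle\xi,\theta(s^*s')\xi'\rangle$$
on $\mathcal Dp\odot K$ is positive. The algebras $\mathcal B$, $\bar{\mathcal B}$ and $\mathcal U$ act by left multiplication, compatibly with adjoints. They act boundedly, because $\sum_jx_{aj}x_{aj}^*=1$ and $\mathcal U$ is spanned by projections. So $C^*(\mathcal D)$ is represented on the separated completion. The map $\theta$ is the compression of this representation by the isometry $\xi\mapsto p\otimes\xi$.

(b)⇔(c). Let $t_k=x_k\otimes w_k$ be elementary tensors and let $\xi_k\in K$. Since the $w_k$ commute with $M$, (8) gives
$$\sum_{k,l}\langle\xi_k,\theta E(t_k^*t_l)\xi_l\rangle=\sum_{k,l}\big\langle\xi_k\otimes w_k\Omega,\;(\theta\otimes\mathrm{id})\gamma(x_k^*x_l)\,(\xi_l\otimes w_l\Omega)\big\rangle .$$
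Repetitions among the $\xi_k$ and the $x_k$ are allowed. So (b) says exactly that the left side is always nonnegative. As $K\odot\bar{\mathcal B}\Omega$ is dense in $K\otimes H$, (c) says exactly that the right side is. ∎

The third lemma is a standard kind of automatic normality.

**Lemma 3.** *Let $\mathcal C$ be a unital $*$-algebra of bounded operators and $\mu$ a normal state on $\mathcal C''$. Let $Q$ be a von Neumann algebra with a faithful normal state $\nu$. Suppose that $\Phi:\mathcal C\to B(K)\bar\otimes Q$ is unital and formally cp, and that $(\mathrm{id}\otimes\nu)\Phi=\mu(\cdot)1$. Then $\Phi$ extends to a normal ucp map on $\mathcal C''$.*

*Proof.* Represent $Q$ on the GNS space of $\nu$. The finite sums $\eta=\sum_k\xi_k\otimes b_k\Omega_\nu$ with $b_k\in Q'$ are dense. For such $\eta$ and $c\in\mathcal C$,
$$\|\Phi(c^*c)^{1/2}\eta\|\le\Big(\sum_k\|b_k\|\,\|\xi_k\|\Big)\,\mu(c^*c)^{1/2}.$$
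So the positive functional $\langle\eta,\Phi(\cdot)\eta\rangle$ is dominated by a multiple of $\mu$. It is therefore a vector functional in the GNS representation of $\mu$, and it extends to a normal positive functional on $\mathcal C''$ of norm $\|\eta\|^2$.

By density and polarization, $\Phi$ is bounded and $\omega\mapsto\omega\circ\Phi$ is a bounded map between the preduals. Its adjoint is a normal extension of $\Phi$. This extension is formally cp by Kaplansky's density theorem. ∎

## 4. The hypergroup structures

Since $\varphi$ vanishes on $x^u_{aj}$ for nontrivial $u$, the definitions give
$$(\mathrm{id}\otimes\varphi)\gamma=\varphi(\cdot)1,\qquad(\mathrm{id}\otimes\psi)\Delta=\psi(\cdot)1=(\psi\otimes\mathrm{id})\Delta.\tag{9}$$

### Proof of (A) and (B)

*The coproduct.* Represent $A_u$ faithfully and unitally on a Hilbert space $K$. By Lemma 2, $\gamma:\mathcal B\to B(K)\bar\otimes M$ is formally cp. By (9) and Lemma 3, it extends to a normal ucp map on $M$. Therefore
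$$(\Delta\otimes\mathrm{id})\gamma=(\mathrm{id}\otimes\gamma)\gamma$$
is formally cp on $\mathcal B$. By Lemma 2 again, $\Delta:\mathcal A\to B(K\otimes K)$ extends to a ucp map on $A_u$. Its range lies in $A_u\otimes A_u$ by continuity. In particular, $\Delta$ is $*$-preserving.

*The symmetries.* The flip $x\otimes\bar y\mapsto y\otimes\bar x$ is an antilinear $*$-automorphism of $\mathcal B\odot\bar{\mathcal B}$ that restricts to $\star$ on $\mathcal A$. The $*$-automorphism $\sigma_t\circ(\mathrm{id}\otimes f_t)\alpha$ of $\mathcal B$ multiplies $x_{aj}$ by $\lambda_{aj}^{2\mathrm it}$. Its tensor product with its conjugate is a $*$-automorphism of $\mathcal B\odot\bar{\mathcal B}$ that restricts to $\tau_t$.

Let $\beta$ be either of these automorphisms of $\mathcal B\odot\bar{\mathcal B}$. It commutes with $E$, as one reads off from
$$E(x_{ai}\otimes\bar x_{bj})=\delta_{ij}\frac{q_j}{d}\sum_kq_k^{-1}x_{ak}\otimes\bar x_{bk}.$$
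So $[\beta E(t_k^*t_l)]=[E(\beta(t_k)^*\beta(t_l))]$ is a positive matrix over $A_u$. By Lemma 2, $\beta|_{\mathcal A}$ is contractive for $\|\cdot\|_u$. (In the antilinear case, apply the lemma to $I\beta(\cdot)I^{-1}$ for an antiunitary $I$ of $K$.) The same holds for $\beta^{-1}$, so $\star$ and $\tau_t$ extend to automorphisms of $A_u$. The group $\tau_t$ is pointwise continuous on $\mathcal A$, hence on $A_u$.

*The remaining axioms.* The following are immediate from (4): coassociativity, the counit identities, $\star^2=\mathrm{id}$, the relation $\Delta^{\rm op}\circ\star=(\star\otimes\star)\Delta$, the compatibility of $\tau_\zeta$ with $\Delta$ and $\psi$, and $S=*\circ\tau_{\mathrm i/2}\circ\star$. Each $\tau_\zeta$ is multiplicative by analytic continuation from real $\zeta$. Hence $S$ is an antimultiplicative bijection.

The state $\psi$ is faithful on $\mathcal A$, invariant by (9), and bounded for $\|\cdot\|_r\le\|\cdot\|_u$. By (3), $\psi(z_{ab}z_{ce}^*)=\delta_{ac}\delta_{be}\,r_b^2/d$. So for $f=z_{ab}$ and $g=z_{ce}^*$, both sides of (7) equal $\delta_{be}\,r_b^2d^{-1}z_{ca}^*$.

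Finally, for scalars $c_a$, the element $f=\sum_{a,b}c_a\overline{c_b}\,r_b^{-1}z_{ab}$ satisfies
$$(\omega\otimes\omega^+)\Delta(f)=\sum_er_e^{-1}\Big|\sum_ac_a\,\omega(z_{ae})\Big|^2\ge0 .$$
These elements span $\mathcal A$ by polarization. ∎

### Proof that $N=\mathcal A''$

Let $\chi_u\in\mathcal U$ be given by $\chi_u(v_{ij})=\delta_{uv}\delta_{ij}$. Then $e_u=\chi_u\triangleright$ is the normal projection of $M$ onto the span of the $x^u_{aj}$. These maps induce orthogonal projections on $H$ with sum $1$. They satisfy $\alpha e_u=(e_u\otimes\mathrm{id})\alpha$ and $e_u(x)^*=e_{u^c}(x^*)$, where $u^c$ is the conjugate representation.

Let $z=z^*\in N$. The element $(e_u\otimes\mathrm{id})z$ lies in $N$ and has the form $\sum_{a,j}x_{aj}\otimes w_{ja}$ with $w_{ja}\in\bar M$. The equation defining $N$ gives $\bar\alpha(w_{ja})=\sum_ku_{jk}\otimes w_{ka}$. So $w_{ja}\in\bar{\mathcal B}$ and $(e_u\otimes\mathrm{id})z\in\mathcal A$.

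Summing over finite sets $F$ of irreducibles closed under conjugation, we obtain self-adjoint elements $z_F\in\mathcal A$ with $z_F(\Omega\otimes\Omega)\to z(\Omega\otimes\Omega)$. Hence $z_F\eta\to z\eta$ for all $\eta$ in the dense subspace $N'(\Omega\otimes\Omega)$ of $H\otimes H$. For such $\eta$,
$$\big((z_F+\mathrm i)^{-1}-(z+\mathrm i)^{-1}\big)(z+\mathrm i)\eta=(z_F+\mathrm i)^{-1}(z-z_F)\eta\longrightarrow0 .$$
The resolvents are contractions, so $(z_F+\mathrm i)^{-1}\to(z+\mathrm i)^{-1}$ strongly. Thus $z\in\mathcal A''$. ∎

### Proof of (C)

Let $\pi:A_u\to B(K)$ be any unital representation. By (B) and the quotient map $A_u\to A_r$, the map $(\pi\otimes\mathrm{id})\Delta:\mathcal A\to B(K)\bar\otimes N$ is formally cp. By (9) and Lemma 3, it extends to a normal ucp map on $\mathcal A''=N$.

Taking for $\pi$ the quotient map onto $A_r$ gives the required coproduct. Its range, coassociativity and the invariance of $\psi$ follow by continuity from $\mathcal A$. The map $\star$ is implemented by the antiunitary $\xi\otimes\eta\mapsto J\eta\otimes J\xi$. Each $\tau_t$ preserves $\psi$, so it is unitarily implemented in the GNS representation of $\psi$, which is faithful on $N$. Thus both extend. ∎

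Taking $\pi$ faithful instead gives an absorption principle:
$$\Delta\ \text{ extends to a ucp map }\ A_r\to A_u\otimes A_r.\tag{10}$$

## 5. Coamenability

We prove (D) together with condition (vi). Note that a bounded extension of $\varepsilon$ to $A_r$ is a character, hence a state.

**(iii)⇔(iv).** Under (iii), composing (10) with $\mathrm{id}\otimes\varepsilon$ shows that $\|z\|_u\le\|z\|_r$. The converse holds because $\varepsilon$ is a character of $A_u$.

**(iii)⇔(v).** By (4), a functional on $A_r$ is a unit for convolution exactly when it agrees with $\varepsilon$ on $\mathcal A$.

**(ii)⇔(iii).** By Lemma 1, (iii) is the restriction of (ii) to $p\mathcal Dp$. Conversely, assume (iii), and let $s\in\mathcal D$ and $t\in\mathcal Dp$. By Lemma 1, $t^*s^*st\le\|s\|_{H_c}^2\,t^*t$ in $A_r$. Applying $\varepsilon$ gives $\|st\Omega\|\le\|s\|_{H_c}\|t\Omega\|$. The vectors $t\Omega$ are dense in $H$, so (ii) holds.

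**(iii)⇒(i).** Extend $\varepsilon$ to a state on $B(pH_c)$. Composing with compression by $p$ gives a state $\omega$ on $B(H_c)$. By Lemma 1 and (8),
$$\omega(xw)=\langle\Omega,xw\Omega\rangle\qquad(x\in\mathcal B,\ w\in\bar{\mathcal B}).$$
In the GNS representation $(\pi,\xi_\omega)$ of $\omega$, the formula $Vw\Omega=\pi(w)\xi_\omega$ therefore defines an isometry on $H$ that intertwines the actions of $\bar{\mathcal B}$.

Let $L$ act on the first two legs of $H_c$, where it commutes with $\bar{\mathcal B}$. Then $P(n)=V^*\pi(n)V$ is a ucp map from $L$ to $\bar{\mathcal B}'=M$. Since $\Omega$ is separating for $M$, the element $P(n)$ is determined by
$$\langle\Omega,P(n)w\Omega\rangle=\omega(nw)\qquad(w\in\bar{\mathcal B}).$$
In particular, $P\alpha=\mathrm{id}$ on $\mathcal B$.

For $\chi\in L^1(G)$, put $w^\chi=\chi(w_{(-1)})w_{(0)}$. The actions on $M\subset B(H)$ and on $L\subset B(H_c)$ are implemented by the respective unitaries $U$, and $U(p\otimes1)=p\otimes1=(p\otimes1)U$. So (6) gives $p(\chi\triangleright T)wp=pTw^\chi p$ for $T$ in either algebra. Hence
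$$\langle\Omega,P(\chi\triangleright n)w\Omega\rangle=\omega(nw^\chi)=\langle\Omega,P(n)w^\chi\Omega\rangle=\langle\Omega,(\chi\triangleright P(n))w\Omega\rangle ,$$
and $P$ is equivariant. For $x\in M$ we now have $e_u(P\alpha(x))=P\alpha(e_ux)=e_ux$ for every $u$. Thus $P\alpha=\mathrm{id}$ on $M$.

**(i)⇒(vi).** Put $m(T)=\varphi P(T\otimes1)$. Since $P$ commutes with $h\triangleright$, we have $\varphi P(T\otimes g)=m(T)h(g)$. The algebra $\alpha(M)$ lies in the multiplicative domain of $P$. So (2) and the KMS condition for $\varphi$ give
$$\varphi P\big(\alpha(x_{aj})\,n\big)=(r_aq_j)^2\,\varphi P\big(n\,\alpha(x_{aj})\big)\qquad(n\in L).$$
Take $n=T\otimes u_{jj}^*$. By (1), this becomes $q_j^2\,m(x_{aj}T)=r_a^2\,m(Tx_{aj})$, which is (vi).

**(vi)⇒(iii).** Approximate $m$ in the weak$^*$ topology by normal states with density operators $\rho_\iota$. Then $\rho_\iota x_{aj}-\lambda_{aj}^2x_{aj}\rho_\iota\to0$ weakly in the trace class. Apply Mazur's theorem to finitely many indices at a time (Day's convexity argument). This gives a net of density operators with
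$$\|\rho_\iota x_{aj}-\lambda_{aj}^2\,x_{aj}\rho_\iota\|_1\to0\qquad\text{for all }u,a,j .$$

Fix $u,a,j$, and put $k_\iota=\rho_\iota\oplus\lambda_{aj}^2\rho_\iota$ on $H\oplus H$. The operators $Y$ with $\|[k_\iota,Y]\|_1\to0$ form a unital $C^*$-algebra, which contains $Y_0=\begin{pmatrix}0&x_{aj}\\0&0\end{pmatrix}$. For a unitary $v$ in this algebra, the Powers–Størmer inequality [PS] gives
$$\|k_\iota^{1/2}-vk_\iota^{1/2}v^*\|_2^2\le\|k_\iota-vk_\iota v^*\|_1\to0 .$$
A unital $C^*$-algebra is spanned by its unitaries, so $\|[k_\iota^{1/2},Y_0^*]\|_2\to0$. This says that
$$\|\lambda_{aj}\,\rho_\iota^{1/2}x_{aj}^*-x_{aj}^*\,\rho_\iota^{1/2}\|_2\to0 .\tag{11}$$

Identify $H\otimes H$ with the Hilbert–Schmidt operators by $\xi\otimes\eta\mapsto|\xi\rangle\langle J\eta|$. Then $x\otimes\bar y$ acts as $T\mapsto xTy^*$. By (11) and (2), in Hilbert–Schmidt norm,
$$z_{ab}\cdot\rho_\iota^{1/2}=\sum_j\lambda_{bj}\,x_{aj}\,\rho_\iota^{1/2}x_{bj}^*=\sum_jx_{aj}x_{bj}^*\,\rho_\iota^{1/2}+o(1)=\delta_{ab}\,\rho_\iota^{1/2}+o(1).$$
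The $\rho_\iota^{1/2}$ are unit vectors, so $|\varepsilon(z)|=\lim_\iota\|z\cdot\rho_\iota^{1/2}\|_2\le\|z\|_r$ for all $z\in\mathcal A$. ∎

This proves the Theorem and the Addendum. The two completions can differ. If $G$ is the dual of a discrete group $\Gamma$ and $M=L^\infty(G)$, then $A_r\cong C_r^*(\Gamma)$ and $\varepsilon$ is the trivial character, so (iv) fails when $\Gamma$ is not amenable.
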